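# Tuning-Free Extremum Seeking for Diffusion Systems: Global Exponential Convergence by Random Probing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heater must bring an element somewhere in a conducting body to the temperature at which it performs best. The body, the position of the element, and the time that heat takes to reach it are unknown, and only the performance is measured. This paper shows that one randomized controller with three scalar states solves this problem globally, exactly, and exponentially fast. The result covers stable semilinear diffusion on Lipschitz domains, every sensor position, and every strictly unimodal cost. It also covers stable linear plants with delays. The convergence time constant is proportional to the unknown time constant of the plant, up to logarithmic factors in its overshoot and in the confidence level. This proportionality is optimal. Under bounded noise, the same transient bound holds down to a tolerance. A second controller gives exponential convergence without tuning for several inputs and smooth costs of the whole field. Finally, no deterministic controller converges exponentially on all these plants, and no randomized controller does so if the plant is assumed only to be exponentially stable.

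## I. Introduction

A thermally tuned optical filter works well over a narrow range of temperature, and the transmitted power is often the only available indication of that temperature. A conducting body separates the heater from the filter. Its conductivity, losses, and thermal contacts may be poorly known, and so may the delay between a command and its effect. One would like a controller that can be connected to any such device, started cold, and left to find the optimum on the device's own time scale.

Extremum seeking needs no model of the cost, but its guarantees usually depend on knowing the speed of the plant. Perturbation schemes must be tuned to be sufficiently slow [2], [3]. Sampled schemes admit infinite-dimensional plants but need a sufficiently long waiting time [4], [5]. Haring and Johansen remove the tuning by letting the amplitudes and frequencies vanish, and obtain asymptotic convergence [6]. Unbiased designs converge exponentially, under tuning conditions that involve the unknown system [7].

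For distributed plants, the main approach compensates a known linear PDE and gives local guarantees [8], [9]. The exponentially convergent design in [10] uses the length of the rod and a probing decay rate below its first eigenvalue. Unknown delays can be handled when the tuning respects a bound on the delay [11]. Guay and Dochain [1] replace the model by the $\pi/4$ phase lag of a heated surface. They prove local practical stability on a square, for a sensor on the heated edge and a sufficiently high frequency. They leave interior sensing, noise, device dynamics, and less conservative frequency conditions open.

This paper uses a property of diffusion that holds at every point and on every time scale: more heat never makes any point colder. The difficulty is that exponential convergence requires exponentially small probes. A slow transient can then imitate the response of a fast plant at its optimum, and the controller may settle at a wrong input without noticing. We test the current estimate with probes of random sign. The transient cannot anticipate the sign, and the comparison principle fixes the direction of the response. A test at a wrong operating point therefore fails with probability at least one half, however short the test is.

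The main result, Theorem 1, states that with probability at least $1-\eta$,

$$|u(t)-u^\star|\le 65\,e^{-t/\Theta}\quad\text{for all }t\ge0,\qquad \Theta=C\,T\ln(2M)\ln(2M/\eta),$$

in the absence of noise. Here $T$ and $M$ are the time constant and overshoot of the plant, and $C$ is an absolute constant. The controller knows only an interval containing $u^\star$. Theorem 2 treats several inputs. Theorem 3 shows that the factor $T$, the randomization, and a structural hypothesis on the plant are all unavoidable. To our knowledge, exponential extremum seeking for a dynamic plant with no bound on its speed has not been established before.

Several ingredients are classical. Interval search for unimodal functions goes back to Kiefer [12]. Checking the endpoints of an interval and backtracking is used in noisy search [13]. Discarding a controller after a failed test is the basis of switching adaptive control [14]. Random signs are used in stochastic approximation [15], including against arbitrary disturbances [16]. The plant properties we use are forms of monotonicity [17] and fading memory [18].

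Sections II and III describe the plant and the controller. Section IV derives the required properties of diffusion. Sections V–VII prove the main theorem, and Section VIII treats several inputs. Sections IX and X give the lower bounds and return to the thermal filter.

## II. Problem Formulation

### A. Diffusion plant

Let $\Omega$ be a bounded connected Lipschitz domain in any dimension, with outer normal $\nu$. Let $\mathcal X=C(\overline\Omega)$ carry the supremum norm. The plant is

$$
\begin{aligned}
w_t&=\nabla\!\cdot(\kappa\nabla w)+F(x,w)+d(x,t)&&\text{in }\Omega,\\
\kappa\nabla w\cdot\nu&=q_0(x)+b\,q(x)u(t)&&\text{on }\partial\Omega,\\
J(t)&=\varphi(\mathcal Cw(t))+\zeta(t),\qquad w(0)=w_0\in\mathcal X.
\end{aligned}\tag{1}
$$

The matrix $\kappa(x)$ is symmetric, bounded, measurable, and uniformly positive definite. The functions $F$ and $F_w$ are continuous. The fluxes $q_0,q$ belong to $L^\infty(\partial\Omega)$, with $q\ge0$ and $q\ne0$. The gain $b\neq0$ has unknown sign.

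The sensor $\mathcal C$ is a positive linear functional on $\mathcal X$ with $\mathcal C1=1$, such as the value at any point of $\overline\Omega$. The load is piecewise continuous into $\mathcal X$ and satisfies $\|d(t)\|\le d_0e^{-\lambda t}+d_1$ with $\lambda>0$. The load and the noise $\zeta$ are fixed functions of time, so they do not depend on the controller's random choices. Only $J$ is measured.

Inputs are piecewise constant and right-continuous. They are scaled to lie in $\mathcal U=[-2,2]$.

**Assumption 1.** There is $\Lambda\ge0$ with $F_w\le\Lambda$. For $d=0$, each constant input $c\in\mathcal U$ has an equilibrium $w_c$. There is $t_s>0$, independent of $c$, such that all solutions with that input satisfy

$$\|w(t_s)-w_c\|\le\tfrac14\|w(0)-w_c\|.$$

For some $u^\star\in[-1,1]$, the cost $\varphi$ is strictly decreasing to the left of $\mathcal Cw_{u^\star}$ and strictly increasing to its right.

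Thus the body settles under constant heating, and the optimal power lies in the middle half of the heater's range. The dynamic conditions hold whenever $F_w\le-\mu<0$, because the flow then contracts by $e^{-\mu t}$. The cost need not be convex or continuous.

### B. Input–output description

The analysis uses only the following description. An unmeasured scalar $y(t)$ depends on the input on $[0,t)$, and

$$J(t)=\phi(y(t))+\zeta(t).\tag{2}$$

One may read $y$ as the element temperature expressed in units of steady heater power. For $c\in\mathcal U$, put

$$\mathcal E_c(t)=\max\Big\{e^{-t/T},\ \sup_{0\le s<t}e^{-(t-s)/T}|u(s)-c|\Big\}.$$

**Assumption 2 (memory).** There are $M\ge1$, $T>0$, and $\varepsilon\ge0$ such that, for all inputs, all $c\in\mathcal U$, and all $t\ge 0$,

$$|y(t)-c|\le M\mathcal E_c(t)+\varepsilon.\tag{3}$$

**Assumption 3 (order).** For each $\tau>0$ there is a sign $\chi_\tau\in\{-1,1\}$ with the following property. If two inputs agree on $[0,t)$ and equal constants $c<c'$ on $[t,t+\tau)$, their outputs satisfy

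$$\chi_\tau\,[y'(t+\tau)-y(t+\tau)]\ge0.$$

Section IV verifies both assumptions for (1). They also hold for every linear plant

$$y(t)=y_{\rm in}(t)+\int_{(0,t]}u(t-s)\,\mathsf h(ds),$$

where $y_{\rm in}=O(e^{-t/T})$ and $\mathsf h$ is a signed measure on $(0,\infty)$ of total mass one with $\int e^{s/T}|\mathsf h|(ds)<\infty$. In that case $\chi_\tau$ is the sign of $\mathsf h((0,\tau])$. Delays, inverse responses, and stable linear heater or element dynamics are therefore included.

Set $\rho=2/3$. The user chooses $\bar k\in\{1,2,\dots,\infty\}$, which defines the tolerance $\bar r=\rho^{\bar k}$.

**Assumption 4 (cost and tolerance).** The function $\phi$ is strictly decreasing on $(-\infty,u^\star]$ and strictly increasing on $[u^\star,\infty)$, with $u^\star\in[-1,1]$. Moreover, $|\zeta|\le N$, $24\varepsilon\le\bar r$, and

$$|\phi(y)-\phi(y')|>2N\tag{4}$$

for all distinct $y,y'\in[-2,2]$ on the same side of $u^\star$ with $|y-y'|\ge\bar r/12$.

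If $N=\varepsilon=0$, one can take $\bar k=\infty$ and $\bar r=0$. For $\phi(y)=\frac h2(y-u^\star)^2$, condition (4) holds when $\bar r>24\sqrt{N/h}$.

## III. Controller

The state consists of a center $v$, an integer level $k\geq0$, and a dwell time $\tau$. Initially $(v,k,\tau)=(0,0,\tau_0)$, where $\tau_0>0$ is arbitrary, for instance the hardware sampling period. The radius and the bracket are

$$r=\rho^{\min\{k,\bar k\}},\qquad I=[v-r,v+r].$$

A *reading* at $c$ holds $u=c$ for a time $\tau$ and then records $J$. A *probe* at $c$ takes a reading $J_0$ at $c$, tosses a fresh fair coin $\xi\in\{-1,1\}$, and takes a reading $J_1$ at $c+\xi r/4$. It returns

$$g=\xi\,\operatorname{sgn}(J_1-J_0),\qquad \operatorname{sgn}0=1.\tag{5}$$

A *round* makes probes at $v-\frac43r$, $v$, and $v+\frac43r$, with results $g_-,g_0,g_+$. It lasts $6\tau$. The round *passes* if $g_-=-1$ and $g_+=1$, and it *fails* otherwise. One of two updates follows.

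- **Advance.** If the round passes and $k<2\bar k$, then
$$k^+=k+1,\qquad \tau^+=\tau,\qquad v^+=\begin{cases}v-g_0r/3,&k<\bar k,\\ v,&k\ge\bar k.\end{cases}\tag{6}$$
- **Restart.** In every other case,
$$\tau^+=2\tau,\qquad k^+=\max\{0,\lfloor k/2\rfloor-2\},\tag{7}$$
and $v^+$ is the point of $[-1+r^+,1-r^+]$ nearest to $v$.

The middle probe performs an interval search, and the outer probes check that the cost rises on both sides. A restart doubles the dwell time and gives up about half of the digits gained. The rounds with a common dwell time form an *epoch*.

An advance gives $I^+\subset I$. Since $k\le2\bar k$, a restart gives

$$r^+=\rho^{k^+}\ge\min\{1,\tfrac94r\},\qquad I^+\supset[v-r^+,v+r^+]\cap[-1,1]\supset I.\tag{8}$$

All brackets lie in $[-1,1]$. During a round $|u-v|\le\frac{19}{12}r$, so the input stays in $\mathcal U$.

Round $n\geq0$ starts at time $t_n$, with variables $v_n,k_n,\tau_n,r_n,I_n$. We assume $\tau_0\le T$. This is no restriction, since (3) remains true when $T$ is increased.

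## IV. Memory and Order of Diffusion Systems

The comparison principle gives the order property directly. It also makes the steady temperature strictly monotone in the heater power at every point, which allows temperature to be expressed in input units.

We use two published facts under the stated hypotheses on $\Omega$ and $\kappa$.

- The Neumann operator $\nabla\!\cdot\kappa\nabla$ generates a positive strongly continuous semigroup $S$ on $\mathcal X$, and weak solutions of its elliptic Neumann problems with bounded data belong to $\mathcal X$ [19].
- If $f\in\mathcal X$ is nonnegative and nonzero, then $S(t)f>0$ everywhere on $\overline\Omega$ for $t>0$ [20].

Subtracting a stationary solution with the current boundary flux therefore gives local mild solutions of (1), and these are weak solutions. We also use the weak comparison principle for linear equations with bounded potential, which follows by testing with the negative part.

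**Proposition 1.** Under Assumption 1, solutions of (1) are global. With $T=\max\{t_s/\ln2,1/\lambda\}$, there are constants $C_2,C_3$ such that

$$\|w(t)-w_c\|\le C_2\,\mathcal E_c(t)+C_3d_1\tag{9}$$

for all inputs and all $c\in\mathcal U$. The plant has a representation (2) that satisfies Assumptions 2 and 3, in which $\phi$ has the monotonicity required in Assumption 4. Here $M=O(1+\|w_0\|+d_0)$ and $\varepsilon$ is proportional to $d_1$.

*Proof.* Replacing $w$ by $-w$ if necessary and rescaling $q$, assume $b=1$.

*1. Comparison.* For $\beta>0$, let $\psi_\beta\in\mathcal X$ solve

$$\nabla\!\cdot(\kappa\nabla\psi_\beta)=\beta\psi_\beta,\qquad \kappa\nabla\psi_\beta\cdot\nu=q.$$

It is nonnegative and nonzero. Comparison gives $\psi_\beta\ge e^{-\beta}S(1)\psi_\beta$, so $\min\psi_\beta>0$.

The difference $e$ of two solutions satisfies a linear equation whose potential is at most $\Lambda$. For a common initial state and load, ordered inputs thus give ordered fields.

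More generally, suppose that on $[t,t+t_s)$ the inputs differ by at most $U$ and the loads by at most $D$. Then $e^{(\Lambda+1)s}(\|e(t)\|+D+U\psi_1)$ is a supersolution for both $e(t+s)$ and $-e(t+s)$. Hence

$$\|e(t+s)\|\le C_1(\|e(t)\|+D+U),\qquad0\le s\le t_s,\tag{10}$$

with $C_1=e^{(\Lambda+1)t_s}\max\{1,\|\psi_1\|\}$. Comparison with an equilibrium in (10) excludes blow-up.

*2. Memory.* Compare $w$ with the unloaded solution that has input $c$ and the same state at time $t$. Assumption 1 and (10) give

$$\|w(t+t_s)-w_c\|\le\tfrac14\|w(t)-w_c\|+C_1\Big(\sup_{[t,t+t_s)}|u-c|+\sup_{[t,t+t_s)}\|d\|\Big).\tag{11}$$

Applied to an equilibrium, this shows that $c\mapsto w_c$ is Lipschitz and hence bounded.

Now write $t=lt_s+s_0$ with $0\le s_0<t_s$. On $[t-(i+1)t_s,t-it_s)$, the two suprema in (11) sum to at most $(1+d_0)2^{i+1}\mathcal E_c(t)+d_1$. Iteration gives

$$\|w(t)-w_c\|\le4^{-l}\|w(s_0)-w_c\|+C_1\sum_{i=0}^{l-1}4^{-i}\big[(1+d_0)2^{i+1}\mathcal E_c(t)+d_1\big].$$

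We have $4^{-l}\le2e^{-t/T}$, and (10) bounds $\|w(s_0)-w_c\|$ by $C_1(\|w_0-w_c\|+4+d_0+d_1)$. This proves (9), with $C_2=O(1+\|w_0\|+d_0)$ and $C_3=3C_1$.

*3. Input units.* Let $c<c'$. Comparison and convergence to equilibrium give $e=w_{c'}-w_c\ge0$. Choose $\beta>0$ such that $F_w\ge-\beta$ on a bounded interval containing the values of all equilibria. Then $\beta e-\nabla\!\cdot(\kappa\nabla e)\ge0$, with boundary flux $(c'-c)q$. Hence $e\ge(c'-c)\psi_\beta$.

The continuous map $G(c)=\mathcal Cw_c$ therefore has slopes at least $\gamma=\min\psi_\beta>0$. Extend it to $\mathbb R$ with slope $\gamma$, and set

$$y=G^{-1}(\mathcal Cw),\qquad\phi=\varphi\circ G.$$

Then $|y-c|\le\|w-w_c\|/\gamma$, and (9) gives (3). Step 1 gives Assumption 3 with $\chi_\tau=1$. ∎

## V. Input Envelope and Accurate Rounds

Rule (7) halves the level when it doubles the dwell time. As a result, the whole input history fits within the envelope that the current dwell time would have produced from the start. Define

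$$R_\tau(t)=\max\{\bar r,\rho^{t/(6\tau)}\}.$$

This function is nonincreasing in $t$ and nondecreasing in $\tau$, with $R_\tau(0)=1$. For $s\le t$,

$$R_\tau(s)\le\rho^{-(t-s)/(6\tau)}R_\tau(t)\le e^{(t-s)/(14\tau)}R_\tau(t).\tag{12}$$

**Lemma 1.** For all coin outcomes and all probe results,

$$\frac{t_n}{6\tau_n}-6\le k_n\le\frac{t_n}{6\tau_n},\qquad R_{\tau_n}(t_n)\le r_n\le12R_{\tau_n}(t_n),\tag{13}$$

and

$$|u(s)-v_n|\le162\,R_{\tau_n}(s),\qquad0\le s<t_{n+1}.\tag{14}$$

*Proof.* Put $\theta_n=t_n/(6\tau_n)$. An advance adds one to both $\theta_n$ and $k_n$. A restart gives $\theta_{n+1}=(\theta_n+1)/2$ and $(k_n-5)/2\le k_{n+1}\le k_n/2$. Induction and $\rho^{-6}<12$ prove (13).

Let $s$ lie in round $n'\le n$, and put $\theta=t_{n'}/(6\tau_n)$. If $\theta<1$, then (14) follows from $|u(s)-v_n|\le3$. Suppose that $\theta\ge1$.

Consider the epochs that start after $t_{n'}$ and no later than $t_n$. Their dwell times are $2^{-l}\tau_n$ for distinct integers $l\ge0$. By (8) and (13), their initial radii are at most $12\rho^{2^l\theta}\le12\rho^{\theta+l}$. These radii sum to at most $36\rho^\theta$.

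Brackets are nested within an epoch and grow at a restart. So $I_{n'}$ and these initial brackets form a chain of intersecting intervals, the last of which contains $v_n$. Consequently,

$$|u(s)-v_n|\le2r_{n'}+r_{n'}+72\rho^\theta\le108R_{\tau_n}(t_{n'}).$$

Since $s-t_{n'}\le6\tau_n$, estimate (12) gives (14). ∎

Set $L=10+\ln M$. A round is *accurate* if $\tau_n\ge TL$, and *short* otherwise. It is *valid* if $u^\star\in I_n$.

**Lemma 2.** Under Assumptions 2 and 4, the following hold.

(a) An accurate valid round passes, and all later rounds are valid.

(b) If an accurate round passes, then it and all later rounds satisfy $|v_n-u^\star|\le2r_n$. All rounds after the next restart are valid.

*Proof.* Consider a reading at $c$ that ends at time $t$ in an accurate round. Write $\tau=\tau_n$ and $r=r_n$. The input equals $c$ on $[t-\tau,t)$. For $s\le t-\tau$, estimate (14) gives $|u(s)-c|\le324R_\tau(s)$. For the same $s$, including $s=0$, (12) and (13) give

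$$e^{-(t-s)/T}R_\tau(s)\le e^{-L+1/14}\,r.$$

Therefore (3) yields

$$|y(t)-c|\le324\,e^{-10+1/14}r+\varepsilon\le r/12.$$

The two outputs $y_0,y_1$ of a probe at $c$ thus lie within $r/3$ of $c$ and within $[-2,2]$. They satisfy $\xi(y_1-y_0)\ge r/12$. By Assumption 4,

$$|c-u^\star|\ge r/3\quad\Longrightarrow\quad g=\operatorname{sgn}(c-u^\star).\tag{15}$$

For (a), implication (15) shows that the round passes. If $g_0=1$, it also gives $u^\star<v+r/3$, and the case $g_0=-1$ is symmetric. So an advance preserves validity. A restart preserves it by (8), and all later rounds are accurate.

For (b), a pass and (15) imply $|v-u^\star|<\frac53r$. If an advance moves the center, it moves it toward $u^\star$ unless $|v-u^\star|<r/3$. Hence $|v^+-u^\star|\le\frac43r=2r^+$. If an advance leaves the center fixed, then $r^+=r$ and the same bound $2r^+$ holds.

The bound $|v-u^\star|\le2r$ therefore persists until the next restart. By (8), that restart produces a valid round, and (a) applies. ∎

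## VI. Short Rounds and Random Probing

In a short round the readings may say nothing about the steady state. We show that the controller nevertheless cannot spend much time far from the optimum. This is the only place where the order property and the coins are used.

Let $\sigma=2^{j_\star}\tau_0$ be the smallest dwell time of this form that is at least $TL$. Then $\sigma<2TL$. Call a short round *stray* if

$$|v_n-u^\star|>163MR_\sigma(t_n).\tag{16}$$

Whether a round is stray is determined before its coins are tossed.

**Lemma 3.** Under Assumptions 2–4, a stray round passes with conditional probability at most $1/2$, given the past at its start.

*Proof.* Let $t$ be a reading time in the round. Apply (3) with $c=v_n$, and use (12), (14), and $\sigma\ge\max\{T,\tau_n\}$. For every outcome of the coins,

$$|y(t)-v_n|\le162MR_\sigma(t)+\varepsilon\le163MR_\sigma(t_n).$$

By (16), all these possible outputs lie on the same side of $u^\star$ as $v_n$. The cost $\phi$ is monotone on that side.

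Fix a probe and condition on everything before its coin toss. The reading $J_0$ is then fixed. Let $J_1^+$ and $J_1^-$ be the second readings that would result from $\xi=1$ and $\xi=-1$. They contain the same noise value. With $\chi=\chi_{\tau_n}\operatorname{sgn}(v_n-u^\star)$, Assumption 3 gives $\chi(J_1^+-J_1^-)\ge0$. Therefore

$$\chi\,\mathbb E[g\mid\text{past}]=\tfrac\chi2\big[\operatorname{sgn}(J_1^+-J_0)-\operatorname{sgn}(J_1^--J_0)\big]\ge0.$$

So the probe returns $-\chi$ with conditional probability at most $1/2$. The sign $\chi$ is determined at the start of the round, and a pass requires one specified outer probe to return $-\chi$. ∎

**Lemma 4.** Under Assumptions 2–4, there is a random variable $W\ge0$ with $\mathbb E\rho^{-W}\le3$ and the following property. If round $n$ is short or is the first accurate round, then

$$|v_n-u^\star|\le\rho^{\,t_n/(12\sigma)-B},\qquad B=W+3L.\tag{17}$$

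*Proof.* For $j<j_\star$, let $N_j$ count the stray rounds with dwell time $2^j\tau_0$. A failure ends the epoch, so Lemma 3 gives $\mathbb P(N_j>l)\le2^{-l}$ for $l\geq0$. Hence

$$\mathbb E\rho^{-N_j}\le1+\tfrac12\sum_{l\ge0}(3/4)^l=3.$$

Set $W=\sum_{j<j_\star}2^{j-j_\star}N_j$. The weights sum to less than one, so convexity gives $\mathbb E\rho^{-W}\le3$. The total duration of all stray rounds is $6\sigma W$.

Estimate (17) is immediate for $n=0$, and round $0$ is not stray. For $n\ge1$, let $n'<n$ be the last earlier round that is not stray. Then $t_n-t_{n'}\le6\sigma(W+1)$.

The input takes the value $v_{n'}$ during round $n'$, so (14) gives $|v_n-v_{n'}|\le162R_\sigma(t_{n'})$. Since (16) is false for round $n'$,

$$|v_n-u^\star|\le325MR_\sigma(t_{n'})\le325M\rho^{-W-1}R_\sigma(t_n).$$

Put $\theta=t_n/(6\sigma)$. By (13), $\theta\le2\bar k+6$, and therefore $R_\sigma(t_n)\le\rho^{\theta/2-3}$. Finally, $325M\rho^{-4}\le\rho^{-3L}$. ∎

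The law of $W$ has a tail bound that does not involve the number of short epochs. This is why a very small $\tau_0$ carries no penalty below.

## VII. Global Exponential Regulation

Lemma 4 controls the error until the dwell time becomes long enough. Lemma 2 then limits the number of further failures.

**Theorem 1.** Suppose that Assumptions 2–4 hold and $\tau_0\le T$. Let $L=10+\ln M$. There is a random variable $W\geq0$ with $\mathbb E(3/2)^W\le3$ such that the controller (5)–(7) almost surely satisfies

$$|u(t)-u^\star|\le65\max\{e^{-t/\Theta},\bar r\}\quad\text{for all }t\ge0,\qquad\Theta=240\,TL\,(W+3L).\tag{18}$$

In particular, for an absolute constant $C$ and every $\eta\in(0,1)$, with probability at least $1-\eta$,

$$\Theta\le C\,T\ln(2M)\ln(2M/\eta).$$

If $N=\varepsilon=0$ and $\bar k=\infty$, then almost surely there are finitely many restarts and $u(t)\to u^\star$ exponentially.

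*Proof.* Take $W$ and $B$ from Lemma 4. Let $i$ be the least integer with $2^i\ge4B$, and put $\Sigma=2^i\sigma$. Then $4B\sigma\le\Sigma<8B\sigma$, so $15\Sigma\le\Theta$. Let $n_\star$ denote the first accurate round, if one occurs.

*1. Rounds up to $n_\star$.* If round $n$ is short or $n=n_\star$, then

$$|v_n-u^\star|\le3R_\Sigma(t_n).\tag{19}$$

To see this, put $\theta=t_n/(6\sigma)$. If $\theta\ge4B$, then (17) bounds the error by $\rho^{\theta/4}\le R_\Sigma(t_n)$. Otherwise $t_n<6\Sigma$, and the error is at most $2\le3R_\Sigma(t_n)$.

*2. Every round with dwell time at least $\Sigma$ is valid.* Suppose that one of the rounds $n_\star,\dots,n_\star+i-1$ passes. The first such round has dwell time below $\Sigma$, and Lemma 2(b) proves the claim.

Otherwise these rounds all fail, and $n=n_\star+i$ is the first round with dwell time $\Sigma$. With $\theta=t_{n_\star}/(6\sigma)$, (7) and (13) give $k_n\le\theta/2^i$. The successive projections of the center are onto nested intervals, so they compose to the last one. Hence

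$$I_n\supset[v_{n_\star}-r_n,v_{n_\star}+r_n]\cap[-1,1].$$

If $\theta<4B$, then $k_n=0$ and $I_n=[-1,1]$. If $\theta\ge4B$, then $k_n\le\theta/4\le\theta/2-B$, and (17) gives $|v_{n_\star}-u^\star|\le r_n$. Round $n$ is valid in both cases. Lemma 2(a) covers all later rounds.

*3. Rounds with $\tau_n\le\Sigma$.* Here (13) gives $r_n\le12R_\Sigma(t_n)$. We claim that

$$|v_n-u^\star|\le24R_\Sigma(t_n).$$

For short rounds and for $n_\star$, this follows from (19). After an accurate round has passed, it follows from Lemma 2(b).

In the remaining case, the rounds $n_\star,\dots,n-1$ have all failed, and $t_n-t_{n_\star}\le6\Sigma$. Projection onto $[-1+r_n,1-r_n]$ gives

$$|v_n-u^\star|\le\max\{|v_{n_\star}-u^\star|,r_n\}.$$

The claim then follows from (19) and (12).

Throughout the round, we conclude that

$$|u(t)-u^\star|\le(24+19)R_\Sigma(t_n)\le65R_\Sigma(t).$$

Since $\ln(3/2)/6>1/15$, this proves (18) on these rounds.

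*4. Rounds with $\tau_n>\Sigma$.* By Step 2 and Lemma 2(a), no round with dwell time at least $\Sigma$ fails. The present epoch therefore began with a restart from $k=2\bar k$, which is impossible when $\bar k=\infty$. For finite $\bar k$ we obtain $k_n\ge\bar k-2$. Validity then gives $|u(t)-u^\star|\le3r_n\le7\bar r$.

This completes the proof of (18). Markov's inequality gives $\mathbb P\big(W>\log_{3/2}(3/\eta)\big)\le\eta$, which proves the bound on $\Theta$. ∎

**Corollary 1.** Let the plant (1) satisfy Assumption 1, and let $\bar r$ meet the tolerance conditions of Assumption 4. For every $w_0\in\mathcal X$, almost surely,

$$\|w(t)-w_{u^\star}\|\le65C_2\max\{e^{-t/\Theta},\bar r\}+C_3d_1,\qquad t\ge0.$$

If $\zeta=0$, $d_1=0$, and $\bar k=\infty$, the whole field converges exponentially to the optimal field.

*Proof.* Apply Proposition 1, insert (18) into (9) with $c=u^\star$, and use $\Theta\ge T$. ∎

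The bound involves no slope or curvature of the cost except through the noise tolerance. The initial field and the sensor position affect $\Theta$ only through $\ln M$.

## VIII. Several Inputs and General Costs

With several heaters, or with a cost that depends on the whole field, there is no useful order. Smoothness can take its place. Away from a critical point, a random probe has a first-order effect that no transient can cancel for both signs.

In this section $u\in\mathcal U^m$, the norm $|\cdot|$ is the maximum norm, and $J$ is any causal function of the input.

**Assumption 5.** There is a steady-state cost $f\in C^3(\mathcal U^m)$ with exactly one critical point $u^\star$. This point lies in $[-1,1]^m$, is the unique minimizer of $f$, and has a positive definite Hessian. There are $M,T>0$ with the following property. If two inputs agree before $t$ and equal $c,c'$ on $[t,t+\tau)$, then

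$$|J(t+\tau)-f(c)|\le Me^{-\tau/T},\tag{20}$$

$$|J'(t+\tau)-J(t+\tau)-f(c')+f(c)|\le Me^{-\tau/T}|c'-c|.\tag{21}$$

These estimates hold for diffusion with several heaters. In (1), take the flux $q_0+\sum_i q_iu_i$ with bounded $q_i$ of any sign, and let $d_1=0$. Let $F_w\le-\mu<0$ be locally Lipschitz in $w$, uniformly in $x$. Let $J=\Phi(w)$, where $D\Phi$ is Lipschitz on bounded subsets of $\mathcal X$, and set $f(c)=\Phi(w_c)$.

Comparison bounds all trajectories. With $\mu'=\frac12\min\{\mu,\lambda\}$, it also gives $\|w(t+s)-w_c\|=O(e^{-\mu's})$, which yields (20).

For (21), consider $e=w'-w$ and $e_\infty=w_{c'}-w_c=O(|c'-c|)$. They solve linear equations with the same boundary flux. Their potentials are at most $-\mu$ and differ by $O(e^{-\mu's})$. Comparison gives $\|e(t+s)-e_\infty\|=O(e^{-\mu's}|c'-c|)$. Integrating $D\Phi$ along the two segments proves (21).

The controller runs epochs $j=5,6,\dots$, each consisting of a survey followed by rounds.

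1. **Survey.** Take a reading of duration $j\tau_0$ at each point of $j^{-2}\mathbb Z^m\cap[-1,1]^m$. Let $v$ be a point with the lowest reading, and set $r=1/j$.
2. **Round.** With dwell time $\tau=j\tau_0\ln(1/r)$, take readings at $v$, $v\pm re_i$, and $v+re_i+re_l$ for $i<l$. Form the central-difference gradient $\hat g$ and the second-difference Hessian $\hat H$. Let $J_0$ be the reading at $v$. Then draw $\xi$ uniformly from $\{\pm e_1,\dots,\pm e_m\}$ and take a reading $J_1$ at $v+r\xi$.
3. **Update.** The round passes if $\hat H$ is invertible and
$$|\hat H^{-1}\hat g|\le2r,\qquad|J_1-J_0|\le r^{3/2}.$$
In that case set $v^+=v-\hat H^{-1}\hat g$ and $r^+=r^{3/2}$, and start another round. Otherwise start epoch $j+1$.

Each radius is less than half of its predecessor. The input therefore stays within $5/j\le1$ of the surveyed point, and hence in $\mathcal U^m$.

**Theorem 2.** Under Assumption 5, for every $\tau_0>0$, this controller almost surely has a final epoch, and $u(t)\to u^\star$ exponentially.

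*Proof.* Constants in this proof depend only on the plant and on $\tau_0$.

*1. A sufficiently late epoch never ends.* For large $j$, (20) bounds the survey errors by $j^{-4}$. On the compact set $\mathcal U^m$, the difference $f(c)-f(u^\star)$ is bounded above and below by positive multiples of $|c-u^\star|^2$. The survey therefore gives $|v-u^\star|=O(j^{-2})$, which is at most $1/j$ for large $j$.

In each round the reading errors are at most $Mr^{j\tau_0/T}\le r^3$. Thus $\hat g=\nabla f(v)+O(r^2)$ and $\hat H=\nabla^2f(v)+O(r)$. If $|v-u^\star|\le r$, it follows that

$$\hat H^{-1}\hat g=v-u^\star+O(r^2),\qquad J_1-J_0=O(r^2).$$

For large $j$ the round passes and $|v^+-u^\star|\le r^{3/2}$. Induction shows that the epoch never ends. So some epoch is final.

*2. The input converges exponentially.* In a final epoch, the centers converge to some $v_\infty$, and $|u-v_\infty|\le5r_n$ during round $n$. The dwell times grow geometrically. The time from the end of the survey to the end of round $n$ is therefore at most a constant multiple of $j\ln(1/r_n)$. Hence $u(t)\to v_\infty$ exponentially.

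*3. The limit is optimal.* Let $J_1^\pm$ be the readings that would result from $\xi=\pm e_i$. By (21) and Taylor's formula, for some constant $C_f$,

$$|J_1^+-J_1^-|\ge2r\big(|\partial_if(v)|-C_fr^2-Me^{-\tau/T}\big).$$

Suppose that

$$|\nabla f(v)|>r^{1/2}+C_fr^2+Me^{-\tau/T}.\tag{22}$$

Then $|J_1^+-J_1^-|>2r^{3/2}$ for some $i$. At least one of these two readings differs from $J_0$ by more than $r^{3/2}$. The round thus fails with conditional probability at least $1/(2m)$.

Almost surely, each epoch therefore contains only finitely many rounds satisfying (22). In a final epoch the right side of (22) tends to zero. Hence $\nabla f(v_\infty)=0$, and $v_\infty=u^\star$. ∎

## IX. Limits of Performance and Scope

The lower bounds all use one linear rod, with the sensor at the end opposite the heater:

$$w_t=w_{xx}-w+d(t),\qquad-w_x(0,t)=u\sinh1,\qquad w_x(1,t)=0,\qquad y=w(1,t).\tag{23}$$

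For a spatially constant initial field,

$$y=\mathcal K*u+\delta,\qquad\dot\delta=-\delta+d,\qquad\delta(0)=w_0.$$

The kernel $\mathcal K$ is smooth and nonnegative, has unit integral, and satisfies $\mathcal K(0)=0$ and $|\mathcal K|+|\dot{\mathcal K}|\le Ce^{-t}$.

In this section a controller is any causal rule, possibly using a random seed, that maps the noise-free measurement to a measurable input in $\mathcal U$ and gives unique closed-loop solutions. It may use the model of the rod. The *reference problem* is (23) with $w_0=0$, $d=0$, and cost $y^2$.

**Theorem 3.**

(a) For every controller and every $t_1\geq0$, there is an instance of (23), with $|w_0|\le1$, $|d(t)|\le e^{-t}$, and cost $(y-u^\star)^2$, such that
$$\mathbb P\big(|u(t_1)-u^\star|\ge e^{-t_1}\big)\ge\tfrac12.$$

(b) Suppose that a deterministic controller makes $u$ converge exponentially to $0$ on the reference problem. Then there is a continuous, exponentially decaying load for which it gives $u(t)\to0$ on (23) with cost $(y-1)^2-1$, although $u^\star=1$.

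(c) Suppose that a controller almost surely makes $u$ converge exponentially to $0$ on the reference problem. For every $\eta\in(0,1)$, there is a plant satisfying Assumptions 2 and 4, with $N=\varepsilon=0$ and $u^\star=1$, on which $u(t)\to0$ with probability at least $1-\eta$.

*Proof.* (a) Put $a=e^{-t_1}$. Consider the two instances with $w_0=u^\star=\pm a$, and with $d=\pm a$ on $[0,t_1]$ and $d=0$ afterward. Both give $J=(\mathcal K*u)^2$ on $[0,t_1]$. For each seed they therefore produce the same $u(t_1)$. This value is at distance at least $a$ from one of the two optima, which proves (a).

(b) Let $u_0$ and $y_0=\mathcal K*u_0$ be the signals in the reference problem. Both $y_0$ and $\dot y_0=\dot{\mathcal K}*u_0$ decay exponentially. Define

$$\Psi(y)=1-\sqrt{1+y^2},\qquad\text{so that}\qquad(\Psi(y)-1)^2-1=y^2.\tag{24}$$

Take $w_0=0$, $\delta=\Psi(y_0)-y_0$, and $d=\dot\delta+\delta$. This load is continuous and decays exponentially. In the new problem, the input $u_0$ gives $y=\Psi(y_0)$, and (24) gives $J=y_0^2$. The controller sees the reference measurement, so it applies $u_0$.

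(c) Choose $p,\lambda>0$ such that, with probability at least $1-\eta$, the reference output satisfies $|y_0(t)|\le pe^{-\lambda t}$ for all $t$. Add to the unloaded rod a state $z(t)=pe^{-\lambda t}$. With $y_1=\mathcal K*u$, use the cost $(y-1)^2-1$ and the output

$$y=y_1+\omega(|y_1|/z)\,[\Psi(y_1)-y_1],\qquad\omega(s)=\min\{1,\max\{0,2-s\}\}.$$

Since $|\Psi(y_1)-y_1|\le2|y_1|$, we have $|y-y_1|\le4z$. Assumption 2 therefore holds with $\varepsilon=0$. On the chosen event, the reference input gives $y=\Psi(y_0)$ for all time. By (24), the controller again reproduces that input. ∎

The instances in (a) satisfy Assumption 2 with $T=2$ and a common $M$. Rescaling time gives the lower bound $e^{-2t/T}$ for any $T$, even for controllers that know $T$. The dependence on $T$ in Theorem 1 is therefore optimal.

Part (b) shows that deterministic tuning-free schemes, such as that of [6], cannot be made exponentially convergent on this class. In (c), the plant has exponentially stable linear dynamics and a Lipschitz output map. A hypothesis beyond stability, such as Assumption 3 or (21), is thus necessary.

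The results have several limits. The numerical constants in (18) are large, and we do not know whether its logarithmic factors are necessary. Near the optimum, with an edge sensor, the controller of [1] may well be faster. The plant must be stable and the optimum fixed, up to the allowance $\varepsilon$. Under noise, the user must choose an admissible tolerance. Theorem 2 is noise-free and gives no uniform bound on the transient.

## X. Thermal Resonance Alignment

Consider the plate of [1]. In scaled variables it is the unit square, with $\kappa=1$, $F=-w$, and heater profile $1+0.45\cos(\pi x_2)$ on the edge $x_1=0$. The element transmits best at $w=8$, which is $8$ K above ambient. The analysis in [1] places the element on the heated edge. Its simulation starts $0.2$ K from the optimum, and certifying that run requires a scaled frequency above $10^8$.

Here we place the element at $(x_1,\frac12)$ for any $x_1\in[0,1]$ and start from ambient temperature. Let the scaled heater power be $4(u+2)$, which ranges from $0$ to $2.24$ mW. The transfer function from power to element temperature is

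$$H(s)=\frac{\cosh\big((1-x_1)\sqrt{1+s}\big)}{\sqrt{1+s}\,\sinh\sqrt{1+s}}.$$

The optimal power $8/H(0)$ lies between $6.09$ and $9.41$, so $u^\star\in[-1,1]$. The impulse response is nonnegative, and $H(-\frac12)/H(0)<2.2$. The cold start corresponds to $u=-2$ for $t<0$. It follows that Assumption 2 holds with

$$T=2,\qquad M=9,\qquad\varepsilon=0$$

for every $x_1$, and Assumption 3 holds with $\chi_\tau=1$.

The cost can be the negative transmission $-0.98/(1+(\mathcal Cw-8)^2)$, which is not convex. Theorem 1 gives exact exponential convergence with the same controller and the same bound for all these positions.

Corollary 1 also applies after moving the element off the midline, changing the shape or materials of the plate, or adding radiative losses. The optimal power need only remain in the middle half of the heater's range.

## XI. Conclusion

Extremum seeking through a stable diffusion process needs neither a model nor a bound on the speed of the process. Random probes and the comparison principle expose a wrong operating point on every time scale. An interval search that doubles its dwell time after each failed test then converges globally and exponentially, with a time constant proportional to that of the plant. Smoothness gives exponential convergence for several inputs. The lower bounds show that randomization and some structure beyond stability are both required. Tracking a moving optimum, adapting to an unknown noise level, and obtaining uniform transient bounds for several inputs remain open.

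## References

[1] M. Guay and D. Dochain, "Dual-mode extremum seeking for diffusion systems with boundary-cost feedback," arXiv:2611.06591, 2026.

[2] M. Krstić and H.-H. Wang, "Stability of extremum seeking feedback for general nonlinear dynamic systems," *Automatica*, vol. 36, 2000.

[3] Y. Tan, D. Nešić, and I. Mareels, "On non-local stability properties of extremum seeking control," *Automatica*, vol. 42, 2006.

[4] A. R. Teel and D. Popović, "Solving smooth and nonsmooth multivariable extremum seeking problems by the methods of nonlinear programming," in *Proc. American Control Conf.*, 2001.

[5] S. Z. Khong, D. Nešić, Y. Tan, and C. Manzie, "Unified frameworks for sampled-data extremum seeking control: Global optimisation and multi-unit systems," *Automatica*, vol. 49, 2013.

[6] M. Haring and T. A. Johansen, "Asymptotic stability of perturbation-based extremum-seeking control for nonlinear plants," *IEEE Trans. Autom. Control*, vol. 62, 2017.

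[7] C. T. Yilmaz, M. Diagne, and M. Krstić, "Exponential and prescribed-time extremum seeking with unbiased convergence," arXiv:2401.00300.

[8] J. Feiling, S. Koga, M. Krstić, and T. R. Oliveira, "Gradient extremum seeking for static maps with actuation dynamics governed by diffusion PDEs," *Automatica*, vol. 95, 2018.

[9] T. R. Oliveira and M. Krstić, *Extremum Seeking Through Delays and PDEs*. SIAM, 2022.

[10] C. T. Yilmaz, M. Diagne, and M. Krstić, "Unbiased extremum seeking for PDEs," arXiv:2403.16462, 2024.

[11] A. Jbara, E. Fridman, and X. Yang, "Extremum seeking of static maps in the presence of unknown large time-varying delays," arXiv:2604.04754, 2026.

[12] J. Kiefer, "Sequential minimax search for a maximum," *Proc. Amer. Math. Soc.*, vol. 4, 1953.

[13] U. Feige, P. Raghavan, D. Peleg, and E. Upfal, "Computing with noisy information," *SIAM J. Comput.*, vol. 23, 1994.

[14] M. Fu and B. R. Barmish, "Adaptive stabilization of linear systems via switching control," *IEEE Trans. Autom. Control*, vol. 31, 1986.

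[15] J. C. Spall, "Multivariate stochastic approximation using a simultaneous perturbation gradient approximation," *IEEE Trans. Autom. Control*, vol. 37, 1992.

[16] O. N. Granichin, "Randomized algorithms for stochastic approximation under arbitrary disturbances," *Autom. Remote Control*, vol. 63, 2002.

[17] D. Angeli and E. D. Sontag, "Monotone control systems," *IEEE Trans. Autom. Control*, vol. 48, 2003.

[18] S. Boyd and L. O. Chua, "Fading memory and the problem of approximating nonlinear operators with Volterra series," *IEEE Trans. Circuits Syst.*, vol. 32, 1985.

[19] R. Nittka, "Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains," *J. Differential Equations*, vol. 251, 2011.

[20] W. Arendt, A. F. M. ter Elst, and J. Glück, "Strict positivity for the principal eigenfunction of elliptic operators with various boundary conditions," *Adv. Nonlinear Stud.*, vol. 20, 2020; arXiv:1909.12194.
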